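# A short proof of Dewar's theorem on contacts between oriented squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dewar characterised the lists of $n$ axis-parallel squares that can be packed with more than $2n-2$ contacts. We give a short, self-contained proof of both directions. The proof also works for rectangles.

## 1. Introduction

A *packing* is a finite family of closed axis-parallel rectangles with pairwise disjoint interiors. A *contact* is a pair of its rectangles that intersect, possibly in a single point. The contacts are the edges of a graph whose vertices are the rectangles.

Call a list $w_1,\dots,w_n$ of positive numbers *generic* if the only $\sigma\in\{-1,0,1\}^n$ that has at least four zero entries and satisfies $\sum_i\sigma_iw_i=0$ is $\sigma=0$. Sublists of a generic list are generic, since $\sigma$ can be padded with zeros.

**Theorem 1** (Dewar [3, Theorem 1.1]). *Let $r_1,\dots,r_n>0$. Every packing of $n$ squares with side lengths $2r_1,\dots,2r_n$ has at most $2n-2$ contacts if and only if the list $r_1,\dots,r_n$ is generic.*

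We prove the following statement, of which Theorem 1 is the case $w_i=h_i=2r_i$.

**Theorem 2.** *Let $n\ge1$ and $w_1,h_1,\dots,w_n,h_n>0$. Every packing $S_1,\dots,S_n$ in which $S_i$ has width $w_i$ and height $h_i$ has at most $2n-2$ contacts if and only if both lists $w_1,\dots,w_n$ and $h_1,\dots,h_n$ are generic.*

### Previous work

Theorem 1 is an analogue of the bound $2n-3$ of Connelly, Gortler and Theran [2] for discs with algebraically independent radii. To our knowledge, its only previous proof is Dewar's. That proof uses thirteen lemmas. They include a classification of cliques by Helly's theorem, a study of edge crossings, a forbidden subgraph, and long case analyses of "zigzag" cycles and of cycles of length at least $n-1$. We keep two of Dewar's ideas: a cycle of side-by-side contacts gives a signed relation among the widths, and a relation gives a two-row packing with two points where four corners meet.

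Earlier, Barth et al. [1, §3.2] showed that any $n\ge4$ rectangles can be packed with $2n-2$ contacts, and that squares of sides $2^i$ allow no more. For the upper bound they split the contacts into two forests, assigning each corner contact according to its diagonal. We use their splitting, and also their rule of always extending the shorter of two rows.

Under the hypothesis of Theorem 1, however, the two classes need not be forests. For example, the side lengths $1,2,3,10,20,40$ are generic. Put the squares $1$ and $2$ side by side on top of the square $3$, and clamp this block between the squares $10$ and $20$. The side-by-side contacts then contain a $5$-cycle.

### What is new

The main new step handles such cycles with a single count. By induction, every rectangle has at least three contacts. A cycle then identifies four contacts whose removal leaves two forests, each on $n-2$ vertices. This gives the bound $4+2(n-3)=2n-2$ and replaces the case analysis of [3, Lemma 3.5].

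The zigzag analysis [3, Lemma 3.2] is replaced by an observation about half-open intervals. Cliques, crossings and forbidden subgraphs are not needed. In the converse, one greedy count replaces [3, Lemmas 4.1 and 4.2]. The extension to rectangles also appears to be new. The proof below relies on no cited result.

## 2. Generic sizes allow at most $2n-2$ contacts

Two rectangles in contact meet in a vertical segment, in a horizontal segment, or in a single point that is a corner of both. Colour the contact

- **red** if the intersection is a vertical segment of positive length, or a point that is the upper right corner of one rectangle and the lower left corner of the other;
- **blue** if it is a horizontal segment of positive length, or a point that is the upper left corner of one and the lower right corner of the other.

Every contact gets exactly one colour. Rotating the whole packing by $90^\circ$ exchanges the two colours, and exchanges widths with heights. In a red contact the two rectangles lie on opposite sides of a vertical line, and we say that the contact lies on that line.

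**Lemma 3.** *The contacts of a red cycle do not all lie on one vertical line.*

*Proof.* For a rectangle $S$, let $\rho(S)$ be its right side without the lower endpoint, and let $\lambda(S)$ be its left side without the upper endpoint. If $z\in\rho(S)$, then $z-(\varepsilon,\varepsilon)$ is interior to $S$ for all small $\varepsilon>0$. So the intervals $\rho(S)$ of a packing are pairwise disjoint. By symmetry, so are the intervals $\lambda(S)$. If $PQ$ is a red contact with $P$ on the left, then its *midpoint*, meaning the midpoint of $P\cap Q$, lies in $\rho(P)\cap\lambda(Q)$.

Suppose that all contacts of a red cycle lie on one vertical line. Let $PQ$, with $P$ on the left, be one whose midpoint $z$ is lowest. Let $PQ'$ and $P'Q$ be the two neighbouring contacts of the cycle, with midpoints $p$ and $q$ respectively. Since $z$ is lowest, either
$$p\in[z,q]\subseteq\lambda(Q)\qquad\text{or}\qquad q\in[z,p]\subseteq\rho(P).$$
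But $p\in\lambda(Q')$ and $q\in\rho(P')$, so both alternatives contradict disjointness. ∎

Write $P\to Q$ if $PQ$ is a red contact with $P$ on the left.

**Lemma 4.** *If the widths are generic, then every red cycle omits at most one rectangle of the packing, and consists of two paths of the form $L\to\cdots\to R$ with the same ends $L$ and $R$.*

*Proof.* Walk once around the cycle, from centre to centre. Each step goes strictly to the left or strictly to the right. So the number of *turns*, the rectangles at which this direction reverses, is positive and even.

Put $\sigma_i=1$ if the walk passes through $S_i$ from left to right, and $\sigma_i=-1$ if it passes from right to left. Put $\sigma_i=0$ if $S_i$ is a turn or is omitted by the cycle. For $S_i$ on the cycle, the $x$-coordinate of the contact by which we leave $S_i$, minus that of the contact by which we enter it, is $\sigma_iw_i$. Summing around the cycle gives $\sum_i\sigma_iw_i=0$, and Lemma 3 gives $\sigma\ne0$. Since the widths are generic,
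$$\#\{\text{turns}\}+\#\{\text{omitted rectangles}\}\le3 .$$
Hence there are exactly two turns, $L$ and $R$, and at most one rectangle is omitted. ∎

**Proof of the "if" part of Theorem 2.** We use induction on $n$, the case $n=1$ being trivial. If some rectangle has at most two contacts, delete it and apply the induction hypothesis. So assume that every rectangle has at least three contacts. In particular, $n\ge4$.

By Lemma 4 and its rotated version, no monochromatic cycle omits two rectangles. Therefore:

> $(\ast)$ Among any $n-2$ of the rectangles, the contacts of each colour form a forest, and so number at most $n-3$.

If there is no monochromatic cycle at all, there are at most $2(n-1)$ contacts and we are done. Otherwise, rotating if necessary, take a red cycle $C$, with $L$ and $R$ as in Lemma 4. Call the other rectangles of $C$ *inner*.

Let the right side of $L$ lie on the line $x=a$, and the left side of $R$ on the line $x=b$. Lemma 3 gives $a<b$. Along each of the two paths from $L$ to $R$, the projections of the inner rectangles to the $x$-axis tile $[a,b]$ from left to right. So $L$ touches no rectangle of $C$ other than its two neighbours on $C$, and the same holds for $R$.

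Both $L$ and $R$ have a third contact, and $C$ omits at most one rectangle. Hence $C$ omits exactly one rectangle $Z$, and $Z$ touches both $L$ and $R$. The projection of $Z$ to the $x$-axis therefore contains $[a,b]$, so $Z$ has no red contact with an inner rectangle.

Set aside four contacts: the three contacts of $R$, and $LZ$. The remaining red contacts involve neither $R$ nor $Z$. The remaining blue contacts involve neither $R$ nor $L$, because the two remaining contacts of $L$ are red. By $(\ast)$, the total number of contacts is at most
$$4+(n-3)+(n-3)=2n-2. \qquad ∎$$

## 3. A relation gives $2n-1$ contacts

**Proof of the "only if" part of Theorem 2.** By symmetry, suppose that the widths are not generic. Then there are disjoint nonempty sets $A$ and $B$ of rectangles with the same total width $\ell>0$, and at least four *spare* rectangles outside $A\cup B$.

We build a packing of two rows, one standing on the $x$-axis and one hanging from it. Start with one spare in each row, both with their right sides on $x=0$. This gives one contact.

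Add the other $n-2$ rectangles one at a time, always appending to the right end of the row that ends further left (either row in a tie). If that row ends at $x=t$, then the new rectangle contains the point $(t,0)$, which both rows already cover. So each addition creates at least two contacts.

Choose the order as follows. First extend the upper row with members of $A$ and the lower row with members of $B$, until both rows end at $x=\ell$. This is consistent with the rule above, because a row that ends before $\ell$ still has an unused member of its set. Then add the remaining spares, of which there are at least two.

The two rows end together at $t=0$ and again at $t=\ell$. On each occasion the next two rectangles go into different rows. The second of them shares the corner $(t,0)$ with three earlier rectangles, so it creates at least three contacts. These are two different additions, one from $A\cup B$ and one a spare. The packing therefore has at least
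$$1+2(n-2)+2=2n-1$$
contacts. ∎

## References

Statement numbers refer to the arXiv versions.

[1] L. Barth, S. I. Fabrikant, S. Kobourov, A. Lubiw, M. Nöllenburg, Y. Okamoto, S. Pupyrev, C. Squarcella, T. Ueckerdt and A. Wolff, *Semantic word cloud representations: hardness and approximation algorithms*, arXiv:1311.4778 (2013).

[2] R. Connelly, S. J. Gortler and L. Theran, *Rigidity for sticky disks*, arXiv:1809.02006 (2018).

[3] S. Dewar, *How many contacts can exist between oriented squares of various sizes?*, arXiv:2210.10422 (2022).
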